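\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cons}[thm]{Construction}
\newtheorem{prop}[thm]{Proposition}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}

\title{Counting independent transversals in multipartite graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{independent transversal} of a multipartite graph is a choice of one vertex from every part with no two chosen vertices adjacent. Tang and Zhao proved that, for even $r$, the least number of independent transversals in an $r$-partite graph with parts of size $n$ and maximum degree at most $\lceil rn/(2r-2)\rceil-t$ has order $tn^{r-1}$, as Haxell and Szab\'o had conjectured for $t=1$. Their proof uses the Graph Removal Lemma and a structure theorem for critical graphs. We give a short, self-contained proof of their theorem, with the same constants, that uses neither. We run Haxell's augmenting procedure with random choices and show that no independent transversal is likely to be the outcome.
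\end{abstract}

\section{Introduction}
Let $\G_r(n)$ be the family of $r$-partite graphs whose parts $V_1,\dots,V_r$ all have size $n$. An \emph{independent transversal} (IT) of $G\in\G_r(n)$ is an independent set that meets every part in one vertex. Write $\Delta_r(n)$ for the least maximum degree of a graph in $\G_r(n)$ with no IT. The problem of finding $\Delta_r(n)$ was posed by Erd\H{o}s \cite{E1972} and taken up by Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES1975}. Haxell \cite{H1995,H2001} proved that $\Delta_r(n)>n/2$ for all $r$, and the exact value is due to Szab\'o and Tardos and to Haxell and Szab\'o.

\begin{thm}[\cite{HS2006,ST2006}]\label{thm:threshold}
Let $n\ge1$ and $r\ge 2$. Then $\Delta_r(n)=\lceil\frac{rn}{2r-2}\rceil$ for even $r$, and $\Delta_r(n)=\lceil\frac{(r-1)n}{2r-4}\rceil$ for odd $r$.
\end{thm}

Erd\H{o}s also asked how many ITs are forced below this threshold. For a positive integer $t$, let $f_r(n,t)$ be the least number of ITs in a graph $G\in\G_r(n)$ with $\Delta(G)\le\Delta_r(n)-t$. It is known from \cite{BES1975} that $f_3(n,1)=4$ for $n\ge4$, and that $f_r(n,t)$ has order $n^r$ when $t$ is linear in $n$. Jin \cite{J1998} showed that $f_4(n,1)=\Theta(n^3)$, and Haxell and Szab\'o \cite{HS2006} conjectured that $f_r(n,1)=\Theta(n^{r-1})$ whenever $r$ is even. Tang and Zhao settled the conjecture in the following stronger form.

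\begin{thm}[\cite{TZ}]\label{thm:TZ}
For every even $r\ge4$ there are $\zeta>0$ and $n_0$ such that, if $n\ge n_0$ and $1\le t\le\zeta n$, then
\[
\frac14\big((t-1)(2r-2)+1\big)\left(\frac{rn}{2r-2}\right)^{r-1}\le f_r(n,t)\le r^2t\left(\frac{rn}{2r-2}\right)^{r-1}.
\]
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:TZ}. We quote Theorem~\ref{thm:threshold} only to identify the number $\Delta_r(n)$ in the definition of $f_r(n,t)$, and use no other outside result. The lower bound comes from the next inequality, which holds for all $n$ and for both parities of $r$.

\begin{thm}\label{thm:main}
Let $r\ge2$, $D=\frac{rn}{2r-2}$ and $C_r=(r2^{r+1})^r$. Suppose that $G\in\G_r(n)$ has $\Delta(G)\le d<D$, and put $\sigma=rn-(2r-2)d$. Then the number of independent transversals of $G$ is at least
\[
\frac{\sigma D^{r-1}}{2+C_r\sigma/n}.
\]
\end{thm}

As a result, Theorem~\ref{thm:TZ} holds with $\zeta=1/(rC_r)$ and $n_0=1$. In \cite{TZ} both constants come from the Graph Removal Lemma.

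\medskip
Both proofs use the \emph{induced matching configurations} (IMCs) of Haxell and Szab\'o \cite{HS2006}. An IMC has $2r-2$ vertices, so at least $\sigma$ vertices have no neighbor in it, and each of these extends half of the IMC to an IT. The idea of counting ITs in this way, losing a factor of two, is due to Tang and Zhao. The difficulty is to produce enough IMCs. For this, Tang and Zhao apply the Removal Lemma to destroy all ITs, discard exceptional vertices, and pass to an edge-minimal graph with no IT. They then invoke a structure theorem from \cite{HS2006}, whose proof they re-examine under a different degree hypothesis, to see that this graph is a union of complete bipartite graphs. Finally they transfer the count back to $G$.

We work in $G$ throughout and never determine its structure. Haxell's augmenting procedure \cite{H1995,H2001} finds an IT or an IMC in a bounded number of steps, and at each step it is free to choose among at least $n/r$ vertices. We let it choose at random. We then resample each edge of the IMC once, and add a random vertex with no neighbor in the result. The outcome is always an IT, and any given IT is obtained with probability at most $2/(\sigma D^{r-1})+C_r/n^r$. This is Theorem~\ref{thm:main}.

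\medskip
Other lower bounds on the number of ITs concern smaller degrees and are aimed at large $r$. Wanless and Wood \cite{WW2022} obtained $(n/2)^r$ ITs when $\Delta(G)\le n/4$. Recently Cames van Batenburg, Haxell, Kang and Wdowinski \cite{CHKW} obtained a bound exponential in $r$ when $\Delta(G)\le n/2$. An efficient version of Haxell's procedure was developed by Graf and Haxell \cite{GH2020}.

\subsection{Notation}
We write $V$ for the vertex set of $G$ and $N(x)$ for the neighborhood of a vertex $x$. For a set $F$ of edges, $N(F)$ is the set of vertices adjacent to an end of some edge of $F$. Note that $N(F)$ contains all these ends. To \emph{draw} a vertex from a set is to choose it uniformly at random from that set, given all earlier choices. The same vertex may be drawn more than once.

Throughout, $D=\frac{rn}{2r-2}$ and $\sigma=rn-(2r-2)d=(2r-2)(D-d)$. Thus $n/2<D\le n$. In the setting of Theorem~\ref{thm:TZ} we take $d=\lceil D\rceil-t$. Then $t-1<D-d\le t$ and $\sigma$ is an integer, so
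\begin{equation}\label{eq:sigma}
(t-1)(2r-2)+1\le\sigma\le(2r-2)t.
\end{equation}

\subsection{Organization of the paper}
Section~\ref{sec:cons} contains the construction for the upper bound in Theorem~\ref{thm:TZ}. Two lemmas on IMCs are proved in Section~\ref{sec:pre}. Theorem~\ref{thm:main} and the lower bound follow in Section~\ref{sec:proof}, and Section~\ref{sec:cr} closes with some remarks.

\section{Construction}\label{sec:cons}
Like Tang and Zhao, we start from the IT-free graph of Szab\'o and Tardos \cite[Construction~3.3]{ST2006}. Instead of removing edges, we shrink its complete bipartite components and leave the spare vertices isolated.

Let $r=2h\ge4$, $1\le t\le n/r^2$ and $d=\lceil D\rceil-t$. Then $d<D\le n$ and $d\ge D-\frac{n}{r^2-1}=\frac{h+1}{2h+1}n$. Hence
\begin{equation}\label{eq:d}
n\le 2d\qquad\text{and}\qquad (h+1)(n-d)\le hd.
\end{equation}

\begin{cons}\label{cons}
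Take disjoint sets $A_1,\dots,A_{h-1},B_1,\dots,B_h$ of size $d$ and a further set $Z$ of size $\sigma/2=hn-(2h-1)d$. Let $H$ be the graph on these $hn$ vertices in which $A_i$ is completely joined to $B_i$ for each $i<h$. For $i<h$, let $V_i$ consist of $A_i$ and $n-d$ vertices of $B_{i+1}$. The remaining $n$ vertices, which include $B_1\cup Z$, form $V_h$. Thus $H\in\G_h(n)$. Form $G\in\G_r(n)$ from two disjoint copies of $H$ by completely joining the two copies of $B_h$.
\end{cons}

\begin{prop}\label{prop:upper}
The graph $G$ has maximum degree $d$ and at most $h\sigma d^{r-1}$ independent transversals.
\end{prop}

\begin{proof}
Every vertex has degree $d$ or $0$. For an IT $S$ of $H$ and $1\le i<h$, we have
\begin{equation}\label{eq:chain}
S\cap B_{i+1}=\emptyset\ \Longrightarrow\ S\cap A_i\ne\emptyset\ \Longrightarrow\ S\cap B_i=\emptyset.
\end{equation}
So if $S$ misses $B_h$, then it meets every $A_i$ and misses every $B_i$, and its vertex in $V_h$ lies in $Z$. At most $d^{h-1}\sigma/2$ ITs of $H$ are of this kind.

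For an arbitrary $S$, \eqref{eq:chain} shows that the sets $A_i$ met by $S$ are $A_1,\dots,A_j$ for some $0\le j<h$. For each $j\ge1$, the vertex of $S$ in $V_h$ avoids $B_1$, which leaves at most $d^{h-1}(n-d)$ choices for $S$. For $j=0$ there are at most $(n-d)^{h-1}n\le2d^{h-1}(n-d)$ choices. By \eqref{eq:d}, the number of ITs of $H$ is at most $(h+1)(n-d)d^{h-1}\le hd^h$.

An IT of $G$ consists of an IT from each copy of $H$, and one of the two misses its copy of $B_h$. So $G$ has at most $2\cdot(d^{h-1}\sigma/2)\cdot hd^h=h\sigma d^{r-1}$ ITs.
\end{proof}

By \eqref{eq:sigma} we get $f_r(n,t)\le r(r-1)tD^{r-1}$ for $t\le n/r^2$, which gives the upper bound in Theorem~\ref{thm:TZ}.

\section{Preliminaries}\label{sec:pre}
Let $F$ be an induced matching in $G\in\G_r(n)$. Contracting each part to a point turns $F$ into a multigraph $F^*$ on $\{V_1,\dots,V_r\}$. A \emph{block} of $F$ is the union of the parts in one component of $F^*$. Following \cite{HS2006}, we call $F$ an \emph{induced matching configuration} (IMC) if $F^*$ is a tree. An IMC has $r-1$ edges, and its only block is $V$.

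The first lemma is the forest version of \cite[Lemma~2.1]{HS2006}.

\begin{lm}\label{lm:forest}
Let $F$ be an induced matching such that $F^*$ is a forest. Let $Z\subseteq V\setminus N(F)$ be an independent set with exactly one vertex in each block of $F$. Then $Z$ extends to an IT by adding one end of each edge of $F$.
\end{lm}

\begin{proof}
Root each component of $F^*$ at the part that meets $Z$. From each edge of $F$, take the end whose part is farther from the root. This selects one vertex in every part that is not a root. Together with $Z$ these vertices are independent, because $F$ is induced and $Z$ avoids $N(F)$.
\end{proof}

The second lemma is Haxell's argument \cite{H1995,H2001}, a form of which was used to find IMCs in \cite{HS2006}. We prove it in full because we need to know how many choices it makes and how free they are.

\begin{lm}\label{lm:haxell}
Let $r\ge2$, and let $G\in\G_r(n)$ have $\Delta(G)\le D$. There is a procedure that makes fewer than $2^r$ draws, each from a set of at least $n/r$ vertices, and always ends with an IT or an IMC made of drawn vertices.
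\end{lm}

\begin{proof}
We keep an independent set $P$, consisting of one vertex from each of $V_1,\dots,V_p$, and a list of vertices $x_1,\dots,x_k$. Initially $p=k=0$, and we end with an IT if $p$ reaches $r$. Put $Y_i=N(x_i)\cap P$. For $0\le i\le k$, let $Q_i$ be the set of vertices that
\begin{itemize}
\item lie in $V_{p+1}$ or in a part meeting $Y_1\cup\dots\cup Y_i$, and
\item have no neighbor in $\{x_1,\dots,x_i\}\cup Y_1\cup\dots\cup Y_i$.
\end{itemize}
We maintain the conditions that $x_i\in Q_{i-1}$ for all $i\le k$ and $Y_i\ne\emptyset$ for all $i<k$. They imply that the $x_i$ are pairwise nonadjacent and the $Y_i$ are pairwise disjoint. While $p<r$, one of three cases applies.

\smallskip
\emph{Case 1: $k\ge1$ and $Y_k=\emptyset$.} If $x_k\in V_{p+1}$, add $x_k$ to $P$ and erase the list. Otherwise $x_k$ shares its part with some $y\in Y_j$, where $j<k$. Replace $y$ by $x_k$ in $P$, and cut the list down to $x_1,\dots,x_j$. The sets $Y_1,\dots,Y_{j-1}$ are unchanged and $Y_j$ loses $y$, so the conditions still hold.

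\smallskip
\emph{Case 2: no $Y_i$ is empty and $k\le r-2$.} Let $\ell=\sum_i|Y_i|\ge k$. Since $D\le n$ and $2D=n+\frac n{r-1}$,
\[
|Q_k|\ge(\ell+1)n-(k+\ell)D\ge(k+1)n-2kD=n-\frac{kn}{r-1}\ge\frac nr .
\]
Draw $x_{k+1}$ from $Q_k$ and append it to the list.

\smallskip
\emph{Case 3: no $Y_i$ is empty and $k\ge r-1$.} As $p<r$, we have $k=p=r-1$, and each $Y_i$ is a single vertex $y_i$. The edges $x_iy_i$ form an induced matching. The edge $x_iy_i$ joins the part of $y_i$ to $V_r$ or to the part of an earlier $y_j$. So this matching is an IMC, and we end.

\smallskip
Each move either increases $p$, or keeps $p$ and decreases $(|Y_1|,\dots,|Y_k|,\infty)$ in the lexicographic order. Hence the procedure ends. At a draw, $(|Y_1|,\dots,|Y_k|)$ is a sequence of positive integers with sum at most $p$. There are $2^p$ such sequences, so there are at most $\sum_{p<r}2^p<2^r$ draws.
\end{proof}

\section{Proof of Theorem~\ref{thm:TZ} (lower bound)}\label{sec:proof}

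\begin{proof}[Proof of Theorem~\ref{thm:main}]
We generate a random IT in three steps. If at any moment in Steps~1 and~2 the vertices drawn so far contain an IT, we output one such IT and \emph{stop early}.

\begin{description}
\item[Step 1.] Run the procedure of Lemma~\ref{lm:haxell}. Unless we stop early, it gives an IMC $M_0=\{e_1,\dots,e_{r-1}\}$.

\item[Step 2.] For $i=1,\dots,r-1$, carry out the following \emph{round}. Write $e_i=ab$, and put
\[
F_i=M_{i-1}\setminus\{e_i\},\qquad W_i=V\setminus N(F_i).
\]
Draw $a'$ from $W_i\setminus N(a)$ and $b'$ from $W_i\setminus N(b)$. Unless we stop early, the round is \emph{completed}, and we set $e_i'=a'b'$ and $M_i=F_i\cup\{e_i'\}$.

\item[Step 3.] Draw $v$ from $V\setminus N(M_{r-1})$. Output the IT given by Lemma~\ref{lm:forest}, which consists of $v$ and one end of each $e_i'$.
\end{description}

Each draw in Step~2 is from a set of size at least $rn-(2r-3)d>D$. The draw in Step~3 is from a set of size at least $rn-(2r-2)d=\sigma>0$. The first claim shows that the steps are well defined. It is close to the exchange property in \cite[Lemma~3.3]{HS2006}.

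\begin{clm}\label{clm:round}
If round $i$ is completed, then $M_i$ is an IMC. Given everything that precedes round $i$, for each vertex $z$ the probability that the round is completed with $z\in e_i'$ is at most $1/D$.
\end{clm}

\begin{proof}
By induction $M_{i-1}$ is an IMC made of drawn vertices. So $F_i$ has two blocks, $X\ni a$ and $Y\ni b$, and $a,b\in W_i$. Suppose that the round is completed. Then every drawn vertex of $X\cap W_i$ is adjacent to every drawn vertex of $Y\cap W_i$, since otherwise the drawn vertices would contain an IT by Lemma~\ref{lm:forest}. As $a'\notin N(a)$, this forces $a'\in X$. Likewise $b'\in Y$, and therefore $a'b'$ is an edge. It joins the two blocks and avoids $N(F_i)$, so $M_i$ is an IMC.

A vertex of $X$ can belong to $e_i'$ only as $a'$, and a vertex of $Y$ only as $b'$. This gives the probability bound.
\end{proof}

Let $R_j=W_j\setminus(W_1\cup\dots\cup W_{j-1})$. These sets are pairwise disjoint, and $R_j$ is known before the draws of round $j$.

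\begin{clm}\label{clm:disjoint}
If Step~3 is reached, then $e_j'\subseteq R_j$ for every $j$.
\end{clm}

\begin{proof}
Certainly $e_j'\subseteq W_j$. Suppose that an end $z$ of $e_j'$ lies in $W_i$ for some $i<j$. Then $z\notin N(F_i)$, and $z$ has no neighbor in $e_i'$ because $M_{r-1}$ is induced. Hence $z\notin N(M_i)$. By Lemma~\ref{lm:forest}, the vertex $z$ and the vertices of $M_i$ contain an IT, so we would have stopped early.
\end{proof}

Now fix an IT $T$. We bound the probability that the output is $T$.

Steps~1 and~2 make at most $2^r+2r-2\le2^{r+1}$ draws, each from at least $n/r$ vertices. For $T$ to be output early, its $r$ vertices must be drawn at $r$ distinct times. A union bound over these times gives
\begin{equation}\label{eq:early}
\Pr(T\text{ is output early})\le(2^{r+1})^r\left(\frac rn\right)^r=\frac{C_r}{n^r}.
\end{equation}

Let $\E$ be the event that Step~3 is reached and every $e_j'$ meets $T$. For $T$ to be output in Step~3, the event $\E$ must occur, and $v$ must then be the unique vertex of $T$ not covered by $M_{r-1}$. This has probability at most $\Pr(\E)/\sigma$. To bound $\Pr(\E)$, define for $1\le j\le r-1$
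\[
\xi_j=\begin{cases}1/|T\cap R_j|&\text{if round $j$ is completed and $e_j'$ meets $T\cap R_j$,}\\0&\text{otherwise.}\end{cases}
\]
By Claim~\ref{clm:round}, the expectation of $\xi_j$, given everything that precedes round $j$, is at most $1/D$. Hence $\mathbb{E}(\xi_1\cdots\xi_{r-1})\le D^{-(r-1)}$. When $\E$ occurs, Claim~\ref{clm:disjoint} shows that each $e_j'$ meets $T\cap R_j$. The sets $T\cap R_j$ are then $r-1$ disjoint nonempty subsets of an $r$-element set, so their sizes have product at most $2$, and $\xi_1\cdots\xi_{r-1}\ge1/2$. It follows that $\Pr(\E)\le2D^{-(r-1)}$.

Combining this with \eqref{eq:early} and $D\le n$, we obtain
\[
\Pr(\text{the output is }T)\le\frac{2}{\sigma D^{r-1}}+\frac{C_r}{n^r}\le\frac{2+C_r\sigma/n}{\sigma D^{r-1}}.
\]
The output is always an IT, so these probabilities sum to $1$ over all ITs $T$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TZ}]
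Let $\zeta=1/(rC_r)$, $1\le t\le\zeta n$ and $d=\lceil D\rceil-t$. By \eqref{eq:sigma} we have $C_r\sigma/n\le2$. Theorem~\ref{thm:main} and \eqref{eq:sigma} now give
\[
f_r(n,t)\ge\frac14\sigma D^{r-1}\ge\frac14\big((t-1)(2r-2)+1\big)D^{r-1}.
\]
Since $\zeta\le1/r^2$, the upper bound is supplied by Section~\ref{sec:cons}.
\end{proof}

\section{Concluding Remarks}\label{sec:cr}
Step~2 is needed only for the constant. If we skip it, then an IT output in Step~3 has $r-1$ of its vertices drawn in Step~1, and the union bound used for \eqref{eq:early} shows that each IT is output with probability $O_r(1/(\sigma n^{r-1}))$. So the conjecture of Haxell and Szab\'o already follows from Lemmas~\ref{lm:forest} and~\ref{lm:haxell} and Proposition~\ref{prop:upper}.

\medskip
For even $r$ and $t=o(n)$, Theorem~\ref{thm:main} gives $f_r(n,t)\ge(\frac12-o(1))\sigma D^{r-1}$. Tang and Zhao note that their method also yields the factor $\frac12-o(1)$. This factor cannot be raised for $r=4$. Indeed, if $t=1$ and $3\mid n$, then $\sigma=6$ and the bound reads $f_4(n,1)\ge(\frac89-o(1))n^3$, while Jin \cite{J1998} showed that $f_4(n,1)\le\frac89(n+1)^3$. For larger even $r$, Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} differ by a factor of $r+o(1)$.

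\medskip
For odd $r$ the threshold $\Delta_r(n)$ exceeds $D$ by a multiple of $n$, so Theorem~\ref{thm:main} says nothing about $f_r(n,t)$ for small $t$. Tang and Zhao \cite{TZ} also prove a separate theorem on blow-ups of independent transversals, which we have not treated here.

\end{document}
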